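# The exact scope of the Robinson–Amitsur embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zusmanovich proved that a finitely subdirectly irreducible algebra embedded in a direct product embeds in an ultraproduct of the factors. For algebras of size at most the continuum in a countable signature, we replace this hypothesis by a strictly weaker one that is necessary and sufficient, and we show that countably many factors suffice. The cardinality bound is sharp. We prove that the conclusion holds for free inverse semigroups of rank at least two and fails for free semigroups of rank at least two. Finally, we show that the large cardinal hypothesis in the $\kappa$-complete version of the theorem is necessary.

## 1. Introduction

An *algebra* is a nonempty set with finitary operations of a signature $\Omega$. The algebra $A$ always has at least two elements. A congruence is *trivial* if it is equality. The algebra $A$ is *finitely subdirectly irreducible* (FSI) if any two nontrivial congruences have nontrivial intersection. It is *$\kappa$-subdirectly irreducible* if this holds for any fewer than $\kappa$ nontrivial congruences.

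We say that $A$ has the *Robinson–Amitsur property* if the following holds.

> **(RA)** Whenever $A$ embeds in $\prod_{i\in I}B_i$, there is an ultrafilter $\mathcal U$ on $I$ such that $A$ embeds in $\prod_{\mathcal U}B_i$.

### Previous results

Extending an argument of Robinson and Amitsur for prime rings, Zusmanovich [Z1, Theorem 1.1] proved that FSI implies (RA) in ideal-determined classes. A closely related statement is classical in the theory of quasivarieties [CD].

The strongest version I know is [Z2, Theorem 1], which applies to arbitrary algebras. It assumes that every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. It states that $A$ is $\kappa$-subdirectly irreducible if and only if every embedding $A\to\prod B_i$ *induces* an embedding in some $\kappa$-complete ultraproduct. In [Z3] the set-theoretic assumption is removed for a restricted class of "indecomposable" embeddings.

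These results concern injectivity of the induced map, and do not determine which algebras have (RA). Their main application is the following criterion, proved for varieties $\mathcal V$ whose free algebras are FSI.

> **(Id)** An algebra $S\in\mathcal V$ satisfies no identities beyond those of $\mathcal V$ if and only if every free algebra of $\mathcal V$ embeds in an ultrapower of $S$.

In [Z1, §3] Zusmanovich asks for analogues for semigroups, inverse semigroups and quasigroups. In [Z2] he notes that free semigroups are not FSI, so that his theorem does not apply to them.

### New results

A *pattern* of $A$ is a finite conjunction $\pi(x_1,\dots,x_n)$, $n\ge1$, of equations and inequations between terms that is satisfied by some tuple in $A$. An algebra *realizes* $\pi$ if some tuple in it satisfies $\pi$. Consider two conditions on the quotients of $A$.

> **(L)** For every pattern $\pi$ of $A$ there are $a\ne b$ in $A$ such that $A/\theta$ realizes $\pi$ for every congruence $\theta$ with $(a,b)\notin\theta$.
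>
> **(P)** If $\theta_1\cap\theta_2$ is trivial, then $A$ embeds in $A/\theta_1$ or in $A/\theta_2$.

**Theorem A.**

1. *$A$ satisfies (L) if and only if, whenever $A$ embeds in $\prod B_i$, it embeds in an ultraproduct of algebras chosen among the $B_i$ with repetitions allowed.*
2. *If $\Omega$ is countable and $|A|\le2^{\aleph_0}$, then $A$ has (RA) if and only if it satisfies (L) and (P).*
3. *More generally, let $\mu$ be an infinite cardinal with $|\Omega|\le\mu$ and $|A|\le2^\mu$. Then $A$ has (RA) if and only if it satisfies (L) and has (RA) for index sets of size less than $\mu$. In that case $\mathcal U$ can always be chosen to contain a set of size at most $\mu$.*
4. *The bound in (2) is sharp. In a fixed finite signature there is, for every infinite $\lambda$, an algebra $A_\lambda$ of size $\lambda$ that satisfies (L) and (P), and has (RA) if and only if $\lambda\le2^{\aleph_0}$.*

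Part (1) is a compactness argument. Parts (2) and (3) weaken the hypothesis of [Z1, Theorem 1.1] and also strengthen its conclusion. For example, if a prime ring of size continuum embeds in a product, then it embeds in an ultraproduct of a countable subfamily of the factors.

Above the continuum, (3) is a reduction to small index sets rather than an intrinsic criterion. By (4), set theory does enter there: $A_{\aleph_2}$ has (RA) exactly when the continuum hypothesis fails.

The next theorem decides (Id) for all three classes in Zusmanovich's question.

**Theorem B.**

1. *Every free inverse semigroup of rank at least two has (RA), although it is not FSI. Criterion (Id) holds for inverse semigroups.*
2. *Criterion (Id) holds for quasigroups.*
3. *There is a two-generated monoid $M$ that satisfies no nontrivial semigroup identity, but in which every pair $p,q$ satisfies $u(p,q)=v(p,q)$ for some distinct words $u,v$ of length $512$. Hence (Id) fails for semigroups, and free semigroups of rank at least two satisfy neither (RA) nor (L).*

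The monoid $M$ is *collapsing* in the sense of Semple and Shalev [SS]. Being collapsing implies a semigroup identity for soluble groups and residually finite groups (see [Ma]), and for unital associative algebras over infinite fields [JRS]. Part (3) shows that it does not do so for semigroups. We make no claim about Shalev's corresponding question for arbitrary groups.

**Theorem C.** *For infinite cardinals $\delta\le\kappa$, the following are equivalent.*

1. *Every proper $\kappa$-complete filter extends to a $\delta$-complete ultrafilter.*
2. *Every embedding of a $\kappa$-subdirectly irreducible algebra in a product induces an embedding in some $\delta$-complete ultraproduct.*
3. *Statement (2) holds for commutative domains embedded in products of fields.*

The implication (1)⇒(2) is the argument of [Z2], and the converse is new. Thus the set-theoretic hypothesis of [Z2, Theorem 1] is equivalent to its conclusion.

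## 2. The criterion

**Lemma 1.** *Let $f_j\colon A\to C_j$ $(j\in J)$ be arbitrary maps into algebras. Suppose that whenever distinct elements $a_1,\dots,a_n\in A$ satisfy a pattern $\pi$, the tuple $(f_j(a_1),\dots,f_j(a_n))$ satisfies $\pi$ for some $j$. Then $A$ embeds in $\prod_{\mathcal U}C_j$ for some ultrafilter $\mathcal U$ on $J$.*

*Proof.* For each such pair $(\pi,\bar a)$, let $D(\pi,\bar a)\neq\emptyset$ be the set of suitable $j$. Finitely many pairs can be combined into one by taking the conjunction, with one variable for each element of $A$ that occurs. So the sets $D(\pi,\bar a)$ all lie in some ultrafilter $\mathcal U$. The patterns $x_1\ne x_2$ and $\omega(x_{k_1},\dots,x_{k_r})=x_k$, for $\omega\in\Omega$, show that $a\mapsto(f_j(a))_j/\mathcal U$ is an injective homomorphism. ∎

**Lemma 2.** *If $A$ satisfies (L) and embeds in $\prod B_i$, then every pattern of $A$ is realized in some $B_i$.*

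*Proof.* Take $a\ne b$ as in (L), and a coordinate $i$ that separates them. The image of $A$ in $B_i$ realizes the pattern. ∎

**Proof of Theorem A(1).** Assume (L), and let $A$ embed in $\prod B_i$. For each pair $j=(\pi,\bar a)$ as in Lemma 1, Lemma 2 gives a factor $C_j$ realizing $\pi$. Choose any map $f_j\colon A\to C_j$ that sends $\bar a$ to a realization, and apply Lemma 1.

Conversely, suppose that (L) fails for $\pi$. Then the quotients of $A$ that do not realize $\pi$ separate points, so $A$ embeds in their product. By Łoś's theorem, no ultraproduct of such quotients realizes $\pi$. Hence none contains a copy of $A$. ∎

**Proof of Theorem A(2) and A(3).** Condition (P) says exactly that if $A$ embeds in $B\times C$, then it embeds in $B$ or in $C$. By induction, (P) is equivalent to (RA) for finite index sets. So (2) is the case $\mu=\aleph_0$ of (3). Necessity in (3) follows from (1).

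Now assume (L), and assume (RA) for index sets of size less than $\mu$. In particular, (P) holds. Let $A$ embed in $\prod_{i\in I}B_i$. It suffices to find $J\subseteq I$ with $|J|\le\mu$ and an ultrafilter on $J$ whose ultraproduct contains a copy of $A$. The ultrafilter it generates on $I$ gives the same ultraproduct.

If $A$ embeds in $\prod_{i\in X}B_i$ for some $X\subseteq I$ with $|X|<\mu$, we are done by hypothesis. Otherwise, (P) shows that $A$ embeds in $\prod_{i\in I\setminus X}B_i$ for every such $X$. Applying Lemma 2 to these embeddings, we obtain:

$$\text{every pattern of $A$ is realized in $B_i$ for at least $\mu$ indices $i$.}\tag{2.1}$$

We now use the device behind the Hewitt–Marczewski–Pondiczery density theorem [E, 2.3.15]. Identify the set $A$ with a subset of $\{0,1\}^\mu$. A *task* is a triple $(\pi,s,r)$ consisting of a pattern $\pi(x_1,\dots,x_n)$ of $A$, a finite set $s\subseteq\mu$, and a map $r\colon\{0,1\}^s\to\{1,\dots,n\}$.

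There are at most $\mu$ tasks. Enumerate them in order type at most $\mu$. By (2.1), we can recursively assign to them *distinct* indices $i\in I$ such that $B_i$ realizes the pattern of its task. Let $J$ be the set of assigned indices. If $i$ is assigned to $(\pi,s,r)$, choose a realization $(b_1,\dots,b_n)$ of $\pi$ in $B_i$, and define
$$f_i(a)=b_{r(a|_s)}\qquad(a\in A).$$

Suppose that distinct $a_1,\dots,a_n$ satisfy $\pi$. Choose a finite $s$ on which their restrictions are distinct, and choose $r$ with $r(a_k|_s)=k$ for all $k$. For the index $i$ assigned to $(\pi,s,r)$, we have $f_i(a_k)=b_k$ for all $k$. Thus Lemma 1 applies to $(f_i)_{i\in J}$. ∎

The bound on the number of factors is also optimal. A polynomial ring over $\mathbb Q$ in more than $2^\mu$ variables is FSI and embeds in a power of $\mathbb Q$. It is too large to embed in an ultrapower of $\mathbb Q$ over a set of size $\mu$.

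### Comparison with finite subdirect irreducibility

FSI clearly implies (P). It also implies (L). Indeed, let $\bar a$ satisfy a pattern whose inequations are $s_k\ne t_k$. Choose a pair $a\ne b$ that belongs to each of the congruences generated by the pairs $(s_k(\bar a),t_k(\bar a))$. Then $\bar a$ still satisfies the pattern in every quotient that separates $a$ and $b$.

Three abelian groups show how the conditions differ.

* **The free abelian group $A$ of countably infinite rank satisfies (L) and (P).** Any finitely many nonzero elements stay nonzero under some homomorphism to $\mathbb Z$. So every pattern is realized in an infinite cyclic subgroup. That subgroup is FSI, and it supplies the pair required in (L). If $A$ embeds in $A/N_1\times A/N_2$, one factor has infinite torsion-free rank, which gives (P). Thus $A$ has (RA), although all its FSI subgroups are cyclic.
* **The group $\mathbb Z^2$ satisfies (L) but not (P).** The proof of (L) is the same, and $\mathbb Z^2$ does not embed in $\mathbb Z$.
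* **The countably infinite elementary abelian $2$-group satisfies (P) but not (L).** Of two quotients that separate its points, one is infinite. It embeds in a power of $\mathbb Z/2$, but in no ultrapower.

In particular, (P) is not equivalent to FSI, contrary to remarks in [Z1] and [Z2], and (P) alone does not imply (RA).

## 3. Sharpness at the continuum

We prove Theorem A(4). Let $\Gamma$ be the graph consisting of a one-way infinite path $R$ and $\lambda$ isolated vertices. Given a map $p$ from a set $C$ onto the vertices of $\Gamma$, make $C$ an algebra by
$$t(a,b,c,d)=\begin{cases}c&\text{if }p(a)=p(b),\\ d&\text{otherwise,}\end{cases}$$
$$s(k,a,b,c,d)=\begin{cases}c&\text{if $p(k)$ is adjacent to $p(a)$ and $a\ne b$,}\\ d&\text{otherwise.}\end{cases}$$
Every nonempty subset is a subalgebra. An injection that preserves and reflects the relations "same fibre" and "adjacent fibres" is an embedding. Let $A_\lambda=\Gamma\times\mathbb N$, with $p$ the projection.

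**Congruences.** Suppose that $a\mathrel\theta b$ with $a\ne b$. If $p(a)\ne p(b)$, then for all $c,d$,
$$c=t(a,a,c,d)\mathrel\theta t(a,b,c,d)=d.$$
If $p(a)\in R$, choose $k$ in an adjacent fibre. Then for all $c,d$,
$$d=s(k,a,a,c,d)\mathrel\theta s(k,a,b,c,d)=c.$$
So a congruence other than the total one identifies points only within fibres over isolated vertices.

Conversely, every equivalence relation of this kind is a congruence, because the case conditions defining $s$ and $t$ depend only on the classes of the arguments. The quotient is again an algebra of the above form over $\Gamma$.

**Condition (L).** Every finite induced subgraph of $\Gamma$ is isomorphic to an induced subgraph of $R$. Hence every finite subalgebra of $A_\lambda$ embeds in $R\times\mathbb N$, which in turn embeds in every quotient with more than one element. So any pair $a\ne b$ witnesses (L).

**Condition (P).** Let $\theta_1\cap\theta_2$ be trivial. If one congruence is total, the other is trivial and we are done. Otherwise, each fibre over an isolated vertex remains infinite in at least one of the two quotients. So one quotient has $\lambda$ infinite fibres over isolated vertices, and $A_\lambda$ embeds in it.

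**Property (RA).** For $\lambda\le2^{\aleph_0}$, Theorem A(2) now gives (RA). Suppose that $\lambda>2^{\aleph_0}$. Let $B$ be the algebra over $\Gamma$ with countably infinite fibres over $R$ and two-element fibres elsewhere. Let $\theta_n$ be trivial over $R$ and split each remaining fibre $\{v\}\times\mathbb N$ into $\{(v,n)\}$ and its complement. Then $A_\lambda/\theta_n\cong B$, and $\bigcap_n\theta_n$ is trivial. So $A_\lambda$ embeds in $B^{\mathbb N}$.

The equation $t(x,y,x,y)=x$ defines "same fibre". Therefore "the fibre of $x$ has at least three elements" is an existential formula. It holds for only countably many elements of $B$, hence for at most $2^{\aleph_0}$ elements of any ultrapower $B^{\mathbb N}/\mathcal U$. It holds for all $\lambda$ elements of $A_\lambda$, and embeddings preserve existential formulas. So $A_\lambda$ embeds in no such ultrapower. ∎

## 4. Inverse semigroups and quasigroups

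If $S\in\mathcal V$ satisfies no identities beyond those of $\mathcal V$, then the homomorphisms to $S$ separate the points of any free algebra of $\mathcal V$. That free algebra therefore embeds in a power of $S$. Also, ultrapowers preserve identities. Hence, as in [Z1], (Id) holds whenever the free algebras of infinite rank have (RA).

The following sufficient condition works in every cardinality. For $\varphi=\mathrm{id}$ it is the original Robinson–Amitsur argument.

**Lemma 3.** *Let $\varphi$ be an endomorphism of $A$. Call a congruence $\theta$ bad if the composite $A\xrightarrow{\varphi}A\to A/\theta$ is not injective. If any finitely many bad congruences have nontrivial intersection, then $A$ has (RA).*

*Proof.* Let $A\le\prod B_i$. For $a\ne b$, put $S_{a,b}=\{i:\varphi(a)(i)\ne\varphi(b)(i)\}$. Given finitely many pairs $a_k\ne b_k$, the congruences generated by the pairs $(\varphi(a_k),\varphi(b_k))$ are bad. So they contain a common pair $c\ne d$. Any coordinate that separates $c$ and $d$ lies in every $S_{a_k,b_k}$. Hence some ultrafilter $\mathcal U$ contains all the sets $S_{a,b}$, and $A\xrightarrow{\varphi}A\to\prod_{\mathcal U}B_i$ is injective. ∎

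### Proof of Theorem B(1)

We use the Scheiblich–Munn description [Sc, Mu] of the free inverse semigroup $F$ on $X$. Write the elements of the free group on $X$ as reduced words over $X^{\pm}=X\cup X^{-1}$. A *tree* is a finite prefix-closed set of reduced words with at least two elements. Then $F$ consists of the pairs $(T,g)$, where $T$ is a tree and $g\in T$, with
$$(T,g)(T',g')=(T\cup gT',gg'),\qquad (T,g)^{-1}=(g^{-1}T,g^{-1}).$$
The generator $x$ is $(\{1,x\},x)$. The idempotents are the elements $e_T=(T,1)$, and $e_Te_{T'}=e_{T\cup T'}$. If $[w]$ is the set of prefixes of a nonempty reduced word $w$, then $ww^{-1}=e_{[w]}$ in $F$. We put $[1]=\{1\}$.

For a congruence $\theta$, write $T\sim T'$ if $e_T\mathrel\theta e_{T'}$. Say that $\theta$ *adds* the letter $z\in X^\pm$ if $T\sim T\cup\{z\}$ for some tree $T$ not containing $z$. Such a congruence is nontrivial.

**(a) If $T\sim T'$ and some word in $T'\setminus T$ ends in $z$, then $\theta$ adds $z$.**

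Write that word as $gz$, and put $R=T\cup[g]$, so that $gz\notin R$. Multiplying by $e_R$ and by $e_{R\cup\{gz\}}$ gives
$$R\sim R\cup T'\sim R\cup\{gz\}.$$
Conjugating by $(R,g)$ gives $g^{-1}R\sim g^{-1}R\cup\{z\}$, and $z\notin g^{-1}R$.

**(b) Every nontrivial congruence adds some letter.**

An element $a=(T,g)$ is determined by $aa^{-1}=e_T$ and $a^{-1}a=e_{g^{-1}T}$. This is because a nonidentity element of a free group stabilizes no finite nonempty subset under translation. So a nontrivial congruence identifies two distinct idempotents, and (a) applies.

**(c) If finitely many congruences add $z$, then so does their intersection.**

The union of the witnessing trees is a witness for all of them.

Now fix distinct $x,y\in X$, and put
$$w_x=xyx^{-1}yx,\qquad w_u=uxux^{-1}u\quad(u\in X\setminus\{x\}),\qquad w_{u^{-1}}=w_u^{-1}\quad(u\in X).$$
For every $z\in X^\pm$, the word $w_z$ is reduced, begins and ends with $z$, and contains the letter $x$. Let $\varphi$ be the endomorphism of $F$ with $\varphi(u)=w_u$ for $u\in X$.

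If $g=z_1\cdots z_k$ is reduced, then $w_g=w_{z_1}\cdots w_{z_k}$ is reduced and begins with $z_1$. Since $e_T$ is the product of the elements $gg^{-1}$ over $1\ne g\in T$, we have
$$\varphi(e_T)=e_{\widehat T},\qquad\text{where }\widehat T=\bigcup_{1\ne g\in T}[w_g].$$

Let $\theta$ be bad. By (b), its preimage under $\varphi$ adds some letter $z$. So, modulo $\theta$, we have $\widehat T\sim\widehat T\cup[w_z]$ for some tree $T$ not containing $z$. No word of $T$ begins with $z$, and hence no word of $\widehat T$ does. A prefix of $w_z$ ending in $x$ therefore lies outside $\widehat T$. By (a), $\theta$ adds $x$.

Thus every bad congruence adds the same letter $x$. By (c) and Lemma 3, $F$ has (RA), and (Id) follows.

It remains to show that $F$ is not FSI. For $z\in X$, let $Z=\{z^n:n\ge0\}$, and define
$$(T,g)\mathrel{\theta_z}(T',g')\iff g=g'\text{ and }TZ=T'Z.$$
This is a congruence, because $T\mapsto TZ$ commutes with unions and left translations. It is nontrivial, because it identifies $e_{[z]}$ and $e_{[z^2]}$.

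If a letter $z'\ne z$ lies in $TZ$, then $T$ contains a reduced word $z'z^{-n}$, and so $z'\in T$. Hence $\theta_z$ adds no letter other than $z$. It follows that $\theta_x\cap\theta_y$ adds no letter, so it is trivial by (b). ∎

### Proof of Theorem B(2)

By Lemma 3 with $\varphi=\mathrm{id}$, it suffices to show that the free quasigroup $(Q,\cdot,/,\backslash)$ on an infinite set $X$ is FSI.

Let $\alpha,\beta$ be nontrivial congruences. Choose $a\mathrel\beta c$ with $a\ne c$. Translating a nontrivial $\alpha$-pair by a left multiplication, we find $b\ne a$ with $a\mathrel\alpha b$. For $d\in Q$, put
$$m(d)=(b/d)\cdot\big((a/d)\backslash c\big).$$
Then $m(d)\mathrel\alpha c$ and $m(d)\mathrel\beta b$. So all values of $m$ are congruent modulo $\alpha\cap\beta$, and we need only show that $m$ is not constant.

Choose a finite $X_0\subset X$ generating a subquasigroup $Q_0$ that contains $a,b,c$, and take $d\in X\setminus X_0$. Adjoin to $Q_0$ five new elements $d',r,s,t,u$, with
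$$rd'=b,\qquad sd'=a,\qquad st=c,\qquad rt=u.$$
Since $a\ne b$ and $a\ne c$, this partial multiplication satisfies both cancellation laws. It extends to a quasigroup $Q'$ by the standard free completion: supply the missing products and quotients one at a time, each by a new element.

A homomorphism $Q\to Q'$ that fixes $X_0$ and sends $d$ to $d'$ fixes $m(a)\in Q_0$ and sends $m(d)$ to $u\notin Q_0$. Hence $m(d)\ne m(a)$. ∎

## 5. A collapsing monoid with no identity

We prove Theorem B(3). The construction repeatedly compresses words in a way that depends on the context only near their ends. This idea comes from string algorithms [MSU, J].

A *cut* of a word in $\{0,1\}^*$ is a gap between a letter $1$ and an immediately following $0$. The cut-free words are the words $0^a1^b$ with $a,b\ge0$. A word $w$ with $r\ge1$ cuts is split by them into cut-free pieces,
$$w=b_0b_1\cdots b_r.$$
The *inner* pieces $b_1,\dots,b_{r-1}$ belong to $\mathcal B=\{0^a1^b:a,b\ge1\}$. A *colouring* is a surjection $c\colon\mathcal B\to\{0,1\}$. Define
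$$\partial w=(b_0,b_r),\qquad \tau_c(w)=c(b_1)\cdots c(b_{r-1}).$$
If $w$ is cut-free, let $\partial w=w$ (a word, not a pair), and let $\tau_c(w)$ be the empty word. In all cases $|\tau_c(w)|\le|w|/2$.

For a sequence of colourings $\mathbf c=(c_0,c_1,\dots)$, put $w^{(0)}=w$ and $w^{(t+1)}=\tau_{c_t}(w^{(t)})$. Define
$$u\equiv_{\mathbf c}v\iff\partial u^{(t)}=\partial v^{(t)}\text{ for all }t\ge0.$$
Writing $\sigma\mathbf c=(c_1,c_2,\dots)$, we have
$$u\equiv_{\mathbf c}v\iff\partial u=\partial v\ \text{ and }\ \tau_{c_0}(u)\equiv_{\sigma\mathbf c}\tau_{c_0}(v).\tag{5.1}$$

**Lemma 4.** *Each $\equiv_{\mathbf c}$ is a congruence on $\{0,1\}^*$.*

*Proof.* We show that $u\equiv_{\mathbf c}v$ implies $xuy\equiv_{\mathbf c}xvy$, by induction on $|u|$ and for all $\mathbf c$ at once. If $u$ is cut-free, then $u=v$.

Otherwise, $\partial u=\partial v=(b,b')$. The pieces of $xuy$ are the pieces of $xb$, then the inner pieces of $u$, then the pieces of $b'y$. Here a cut-free word counts as one piece. The same description holds for $xvy$. Hence $\partial(xuy)=\partial(xvy)$, and there are words $x',y'$ with
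$$\tau_{c_0}(xuy)=x'\tau_{c_0}(u)y',\qquad\tau_{c_0}(xvy)=x'\tau_{c_0}(v)y'.$$
Apply the induction hypothesis and (5.1). ∎

Let $M_{\mathbf c}=\{0,1\}^*/{\equiv_{\mathbf c}}$.

**Lemma 5.** *For some $\mathbf c$, the monoid $M_{\mathbf c}$ satisfies no nontrivial identity.*

*Proof.* First, every identity of $M_{\mathbf c}$ holds in $M_{\sigma\mathbf c}$. To see this, choose an endomorphism $\psi$ of $\{0,1\}^*$ that sends each letter $i$ to a member of $\mathcal B$ of $c_0$-colour $i$. Then $\tau_{c_0}(1\psi(w)0)=w$ for all $w$. If $(u,v)$ is a substitution instance of an identity of $M_{\mathbf c}$, then so is $(\psi(u),\psi(v))$. Thus $1\psi(u)0\equiv_{\mathbf c}1\psi(v)0$, and (5.1) gives $u\equiv_{\sigma\mathbf c}v$.

Second, for any words $u\ne v$ there is a finite sequence of colourings such that $u\not\equiv_{\mathbf c}v$ for every $\mathbf c$ beginning with it. We use induction on $|u|$. If $\partial u\ne\partial v$, any finite sequence works. Otherwise both words have cuts, and their lists of inner pieces differ. Some colouring $c_0$ then gives $\tau_{c_0}(u)\ne\tau_{c_0}(v)$, and we apply the induction hypothesis to this pair.

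Choose such a nonempty finite sequence for each of the countably many pairs $u\ne v$, and let $\mathbf c$ be their concatenation. Every nontrivial identity in two variables fails in some $M_{\sigma^t\mathbf c}$, and hence fails in $M_{\mathbf c}$. Finally, any nontrivial identity yields a nontrivial one in two variables under the substitution $x_j\mapsto x^jy$. ∎

We now show that every $M_{\mathbf c}$ is collapsing.

**Lemma 6.** *For every $\mathbf c$, the words of length less than $2^k$ lie in at most $2^{2k^2+3k}$ classes of $\equiv_{\mathbf c}$.*

*Proof.* This is clear for $k=0$. On words of length less than $N=2^k$, the map $\partial$ takes at most $N^2+N^4\le2^{4k+1}$ values, and $\tau_{c_0}$ gives words of length less than $2^{k-1}$. Now use (5.1), induction, and $\sum_{j=1}^k(4j+1)=2k^2+3k$. ∎

**Lemma 7.** *For all words $u_1,\dots,u_m$ and all $t\ge0$, there are words $g_j$ of length at most $3$ such that*
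$$(u_1\cdots u_m)^{(t)}=u_1^{(t)}g_1u_2^{(t)}\cdots g_{m-1}u_m^{(t)}.$$

*Proof.* Let $|g|\le3$. The inner pieces of $u$ are the first inner pieces of $ugv$, and those of $v$ are the last. So $\tau_c(ugv)=\tau_c(u)g'\tau_c(v)$ for some word $g'$.

Let $r(w)$ be the number of cuts of $w$, so that $|\tau_c(w)|=\max(r(w)-1,0)$. The cuts of $ugv$ that are not internal to $u$ or $v$ lie among at most four consecutive gaps. Two adjacent gaps cannot both be cuts. Hence $r(ugv)\le r(u)+r(v)+2$, which gives $|g'|\le3$.

Induction on $t$ now proves the case $m=2$, and induction on $m$ proves the general case. ∎

**Lemma 8.** *For every $\mathbf c$ and all $p,q\in\{0,1\}^*$, there are distinct words $u,v$ of length $512$ in two variables with $u(p,q)\equiv_{\mathbf c}v(p,q)$.*

*Proof.* Let $T$ be least such that both $p^{(T)}$ and $q^{(T)}$ are cut-free. A cut-free word compresses to the empty word. So, after interchanging $p$ and $q$ if necessary, we may assume that $q^{(t)}$ has a cut for every $t<T$.

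Consider the $2^{510}$ formal products
$$W=q\,u_2\cdots u_{511}\,q,\qquad u_j\in\{p,q\}.$$
We count the possible sequences $(\partial W^{(t)})_{t\ge0}$.

*Levels $t<T$.* By Lemma 7, $W^{(t)}$ begins and ends with $q^{(t)}$, which has a cut. So $\partial W^{(t)}=\partial q^{(t)}$, independently of the $u_j$.

*Level $T$.* Put $N=2^{11}$. By Lemma 7, $W^{(T)}$ is a product of at most $512+3\cdot511<N$ factors, each equal to one of the four cut-free words $0,1,p^{(T)},q^{(T)}$. Every cut lies between factors. So the first and last pieces of $W^{(T)}$, or the whole word if it has no cut, are cut-free products of fewer than $N$ such factors.

A cut-free word is determined by its numbers of zeros and ones. Each of these products is therefore determined by how often each of the four factors occurs. Hence $\partial W^{(T)}$ takes at most $N^4+N^8\le2^{89}$ values.

*Levels $t>T$.* The word $W^{(T)}$ has fewer than $N$ cuts, so $|W^{(T+1)}|<N$. By Lemma 6, applied to $\sigma^{T+1}\mathbf c$ with $k=11$, the sequence $(\partial W^{(t)})_{t>T}$ takes at most $2^{275}$ values.

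The $2^{510}$ formal products therefore lie in at most $2^{364}$ classes, and two of them are congruent. ∎

**Proof of Theorem B(3).** Let $M=M_{\mathbf c}$, with $\mathbf c$ as in Lemma 5. Every free semigroup embeds in a direct power of $M$. By Lemma 8, $M$ satisfies the first-order sentence
$$\forall x\,\forall y\ \bigvee_{u\ne v\in\{x,y\}^{512}}u(x,y)=v(x,y).$$
Every ultrapower of $M$ satisfies it too, so none contains a free subsemigroup of rank two. Hence (Id) and (RA) fail, and (L) fails by Theorem A(1). ∎

## 6. Necessity of strong compactness

We prove Theorem C.

For (1)⇒(2) we recall the argument of [Z2]. Let $A\le\prod B_i$ be $\kappa$-subdirectly irreducible. Consider the nonempty sets $\{i:a(i)\ne b(i)\}$ for $a\ne b$. The intersection of fewer than $\kappa$ of them contains another, obtained from a nontrivial pair common to the corresponding principal congruences. So they generate a proper $\kappa$-complete filter. Any ultrafilter extending it makes the induced map injective.

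The implication (2)⇒(3) is trivial. The implication (3)⇒(1) follows at once from the next proposition. Its proof adapts the Krull–Jaffard–Ohm construction of domains with a prescribed divisibility group (see [FS, Chapter III]).

**Proposition 9.** *For every proper $\kappa$-complete filter $\mathcal F$ on a set $I$, there are a $\kappa$-subdirectly irreducible commutative domain $A$, fields $K_i$, and an embedding $A\to\prod_{i\in I}K_i$ with the following property. The induced map $A\to\prod_{\mathcal U}K_i$ is injective if and only if $\mathcal F\subseteq\mathcal U$.*

*Proof.* Let $\Lambda=\bigoplus_{\xi<\kappa^+}\mathbb Z$, ordered by the sign of the last nonzero coordinate. Every subset of size at most $\kappa$ is bounded above. Put
$$G=\{g\in\Lambda^I:\{i:g(i)=0\}\in\mathcal F\}.$$
This is a torsion-free abelian group, so its group algebra $\mathbb Q[G]$ is a domain. Write its basis elements as $t^g$, and let $K$ be its field of fractions.

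For $i\in I$, define
$$v_i\Big(\sum_g c_gt^g\Big)=\min\{g(i):c_g\ne0\}.$$
The map $g\mapsto g(i)$ grades the domain $\mathbb Q[G]$ by $\Lambda$, and lowest homogeneous components multiply. Thus $v_i$ is a valuation, and it extends to $K$. Let $K_i$ be its residue field, and let $A\subseteq K$ be the intersection of the valuation rings of all the $v_i$. The residue maps give a homomorphism $A\to\prod K_i$.

For $0\ne a\in A$, the support of its image is
$$S(a)=\{i:v_i(a)=0\}.$$
This set belongs to $\mathcal F$, because the finitely many exponents in a numerator and a denominator of $a$ vanish on a common member of $\mathcal F$. In particular, the homomorphism is injective.

Conversely, each $X\in\mathcal F$ equals $S(t^g)$ for any $g$ that is zero on $X$ and positive elsewhere. So the supports of the nonzero elements of $A$ are exactly the members of $\mathcal F$. This proves the assertion about $\mathcal U$.

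Finally, let $(a_\xi)$ be a family of fewer than $\kappa$ nonzero elements of $A$. Then $X=\bigcap_\xi S(a_\xi)$ belongs to $\mathcal F$. Put $g(i)=0$ for $i\in X$. For $i\notin X$, let $g(i)\ge0$ be an upper bound for the values $v_i(a_\xi)$. Then $g\in G$, and $t^g/a_\xi\in A$ for every $\xi$. So $0\ne t^g\in\bigcap_\xi a_\xi A$, and $A$ is $\kappa$-subdirectly irreducible. ∎

For example, by Ulam's theorem the cocountable filter on $\omega_1$ extends to no countably complete ultrafilter. So for $\kappa=\aleph_1$, the conclusion of [Z2, Theorem 1] is refutable in ZFC, and the indecomposability hypothesis in [Z3] cannot be dropped.
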